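\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lm}[1]{\mathbb{L}^2(#1)}
\newcommand{\ma}{\measuredangle}
\newcommand{\lara}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{ithm}{Theorem \ref{thm-main}}
\newenvironment{pr}{\begin{proof}[\textbf{Proof:}]}{\end{proof}}

\title{A short proof of the equivalence of triangle and monotonicity
comparison in Lorentzian pre-length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
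Beran and S\"amann (J.\ Lond.\ Math.\ Soc.\ 107(5):1823--1880, 2023) proved
that timelike curvature bounds for Lorentzian pre-length spaces are equivalent
to the monotonicity of signed comparison angles. We give a short,
self-contained proof under the same hypotheses, covering lower and upper bounds
and all vertices of a triangle at once. It rests on one observation: a strict
inequality between the time separations across two hinges can always be moved
to a pair of points that is timelike related in both. As a result, no
trigonometry of triangles with a spacelike side is needed.

\medskip\noindent
\emph{MSC2020:} 51K10, 53C23, 53C50, 53B30
\end{abstract}

\tableofcontents

\section{Introduction}

In metric geometry, triangle comparison and the monotonicity of comparison
angles are two readings of the same inequality, because the third side of a
model triangle grows with the opposite angle \cite[Sec.\ 4.3]{BBI:01}. In the
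Lorentzian pre-length spaces of Kunzinger and S\"amann \cite{KS:18} this
argument meets an obstacle. Two points on a timelike triangle need not be
causally related, and the same is true, independently, of their comparison
points. For such a pair the time separation is zero and does not determine an
angle.

Beran and S\"amann nevertheless established the equivalence, for both kinds of
bounds \cite[Thm.\ 4.13]{BS:23}. Their proof distinguishes cases according to
the causal relations in the space and in the model. It relies on an extended
law of cosines for triangles with a spacelike side \cite[Cor.\ 2.6]{BS:23} and
on the monotonicity of a model angle in each of the three side lengths
\cite[Rem.\ 2.5, App.\ A]{BS:23}. For lower bounds, Barrera, Montes de Oca and
Solis independently obtained an equivalence of this kind \cite{BMS:22}, using
one-sided comparison and the non-normalized angles of Alexander and Bishop
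\cite{AB:08}. The later accounts \cite[Thm.\ 2.16]{BNR:23} and
\cite[Prop.\ 3.9]{BKR:24} refer to \cite{BS:23} for the proof, and we know of
no other proof that covers both bounds.

Here these cases are replaced by a single application of the intermediate value
theorem, the \emph{sliding lemma}, which we use twice. Applied to two model
hinges, it takes over the role of the extended law of cosines. Applied to a
hinge in the space and its model, it shows that triangle comparison need only
be tested on timelike related pairs. On those pairs the metric argument works.

The device of moving a point along a side towards the vertex is taken from
\cite{BS:23}, where it occurs in the proofs of Corollaries 2.6 and 4.12 and in
the last case of Theorem 4.13. Our contribution is to state it symmetrically
for two arbitrary hinges, and to observe that in this form it settles all the
spacelike cases. The law of cosines is classical, and our Lemma
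\ref{lem-hinge} is a version of the Hinge Lemma \cite[Lem.\ 2.2]{AB:08}. Both
are proved below. The routine steps concerning null sides and the order of
varying the parameters have counterparts in
\cite[Lem.\ 3.7, Rem.\ 3.10, Rem.\ 3.12]{BKR:24}, and are proved here as well.

\subsection{Main result and outline of the article}

The rest of this section fixes the definitions, which are those of
\cite{BS:23}. Section \ref{sec-hinges} contains the sliding lemma and its
consequence for the model spaces. In Section \ref{sec-mon} we prove the
equivalence for a single hinge and deduce the following.

\begin{ithm}[Equivalence of triangle and monotonicity comparison]
Let $K\in\R$ and let $X$ be a locally strictly timelike geodesically connected
Lorentzian pre-length space. Timelike curvature of $X$ is bounded below (above)
by $K$ exactly when $X$ satisfies $K$-monotonicity comparison from below
(above). The two conditions have the same comparison neighborhoods.
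\end{ithm}

The only outside input consists of the standard facts (M1)--(M3) on the model
spaces, stated next.

\subsection{Notation and conventions}

A \emph{Lorentzian pre-length space} is a metric space $X$ with a preorder
$\leq$, a transitive relation $\ll$ contained in $\leq$, and a lower
semicontinuous function $\tau\colon X\times X\to[0,\infty]$. One requires that
$\tau(p,q)>0$ if and only if $p\ll q$, and that the \emph{reverse triangle
inequality} $\tau(p,r)\geq\tau(p,q)+\tau(q,r)$ holds for $p\leq q\leq r$. In
particular, $\tau(p,p)=0$ whenever this number is finite.

A non-constant locally Lipschitz curve $\gamma$ is \emph{future directed causal
(timelike)} if $\gamma(r)\leq\gamma(r')$ (resp.\ $\gamma(r)\ll\gamma(r')$) for
$r<r'$. Past directed curves are the reverses of these. The length of $\gamma$
is the infimum of $\sum_i\tau(\gamma(r_i),\gamma(r_{i+1}))$ over all
partitions, and $\gamma$ is a \emph{distance realizer} if this equals the time
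separation of its endpoints. By the reverse triangle inequality, $\tau$ is
additive along a distance realizer of finite length, so its subsegments are
distance realizers too.

Neighborhoods are open. An open set $U$ is \emph{strictly timelike geodesically
connected} if any $p\ll q$ in $U$ are joined by a distance realizer in $U$, and
all such realizers are timelike. If such sets cover $X$, then $X$ is said to
have this property \emph{locally}.

The model space $\lm{0}$ is the Minkowski plane. For $K\neq0$, $\lm{K}$ is the
universal cover of the quadric $\{y:\lara{y,y}=1/K\}$ in $\R^3_1$ (if $K>0$) or
$\R^3_2$ (if $K<0$). We denote its time separation by $\bar\tau$, and put
$D_K:=\pi/\sqrt{-K}$ for $K<0$ and $D_K:=\infty$ otherwise. Let $\cs$ and $\sn$
be the solutions of $f''=Kf$ with $\cs 0=\sn'0=1$ and $\cs'0=\sn 0=0$. Then
$\cs'=K\sn$, and $\sn>0$ on $(0,D_K)$.

Points $p_1\leq p_2\leq p_3$ satisfy the \emph{size bounds} if
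$\tau(p_1,p_3)<D_K$. We use the following facts.
\begin{itemize}
\item[(M1)] Such a triple, with $p_1\ll p_3$, has a \emph{comparison triangle}:
a geodesic triangle $\bar p_1\leq\bar p_2\leq\bar p_3$ in $\lm{K}$ with
$\bar\tau(\bar p_i,\bar p_j)=\tau(p_i,p_j)$ for $i<j$. It is unique up to
isometry \cite[Lem.\ 2.1]{AB:08}.
\item[(M2)] On a comparison triangle $\bar\tau$ is continuous and less than
$D_K$, and distinct points $\bar p\leq\bar q$ of the triangle are joined by a
causal geodesic of length $\bar\tau(\bar p,\bar q)$. This follows from
\cite[Ch.\ 14, Prop.\ 19, Lem.\ 21]{ONe:83}, as the triangle lies in a globally
hyperbolic open set. For $K\geq0$ that set is $\lm{K}$. For $K<0$ it is the
chronological diamond obtained by extending the longest side at both ends to
total length $D_K$.
\item[(M3)] For $K\neq0$, the geodesic of the quadric through $y$ with velocity
$u$ is $r\mapsto(\cs r)\,y+(\sn r)\,u$ if $\lara{u,u}=-1$, and $r\mapsto y+ru$
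if $u$ is null \cite[Ch.\ 4]{ONe:83}. Here $\lara{y,u}=0$.
\end{itemize}

\subsection{Curvature comparison for Lorentzian pre-length spaces}

A \emph{timelike triangle} consists of points $p_1\ll p_2\ll p_3$ and three
distance realizers joining them. The \emph{comparison point} $\bar p$ of a
point $p$ on a side lies on the corresponding side of the comparison triangle,
at the same time separations from its endpoints.

\begin{defi}[Timelike curvature bounds]\label{def-tri}
$X$ has \emph{timelike curvature bounded below (above) by $K$} if it is covered
by open sets $U$ with the following properties.
\begin{itemize}
\item[(i)] $\tau$ is finite and continuous on $U\times U$.
\item[(ii)] $U$ is strictly timelike geodesically connected.
\item[(iii)] If $p,q$ lie on the sides of a timelike triangle in $U$ that
satisfies the size bounds, then $\tau(p,q)\leq\bar\tau(\bar p,\bar q)$ (resp.\
$\tau(p,q)\geq\bar\tau(\bar p,\bar q)$).
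\end{itemize}
\end{defi}

Suppose that $x,p,q$, in some order, form a causal chain satisfying the size
bounds, and that $x$ is timelike related to both $p$ and $q$. Let $u,v$ be the
unit tangent vectors of the two sides of the comparison triangle that issue
from $\bar x$. The \emph{signed comparison angle} is
\[
\tilde\ma_x^{K,\mathrm S}(p,q):=\sigma\arcosh|\lara{u,v}|\,,
\qquad \sigma:=\sgn\lara{u,v}\,.
\]
Thus $\sigma=1$ if $x$ is the middle vertex, and $\sigma=-1$ otherwise.

\begin{defi}[$K$-monotonicity]\label{def-mon}
$X$ satisfies \emph{$K$-monotonicity comparison from below (above)} if it is
covered by open sets $U$ that have property (i) and the following properties.
\begin{itemize}
\item[(ii$'$)] Any $p\ll q$ in $U$ are joined by a timelike distance realizer
in $U$.
\item[(iii$'$)] If $\alpha,\beta$ are timelike distance realizers in $U$, of
any time orientations, with $\alpha(0)=\beta(0)=x$, then
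$\theta(s,t):=\tilde\ma_x^{K,\mathrm S}(\alpha(s),\beta(t))$ is non-decreasing
(resp.\ non-increasing) in $s$ and $t$. Its domain consists of all $s,t>0$ for
which $\alpha(s),\beta(t)$ are causally related and the size bounds hold.
\end{itemize}
\end{defi}

In either definition, the sets $U$ are called \emph{comparison neighborhoods}.

\section{Hinges}\label{sec-hinges}

\subsection{Definition and the sliding lemma}

\begin{defi}[Hinges]
A \emph{hinge} $H=(\alpha,\beta)$ in a Lorentzian pre-length space is a pair of
timelike distance realizers, its \emph{legs}, starting at a common point $x$,
such that $\tau$ is finite and continuous on pairs of points of the legs. Its
\emph{type} is the pair of time orientations of the legs. We put $\sigma=-1$ if
these agree and $\sigma=1$ if not.

The time separation from $x$ is continuous and strictly increasing along each
leg, and we take it as the parameter, so that $\alpha,\beta$ are continuous
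curves on intervals $[0,a]$, $[0,b]$. Set
\[
\ell_H(s,t):=\tau(\alpha(s),\beta(t))+\tau(\beta(t),\alpha(s))\,.
\]
The letters $z,w$ denote \emph{parameter pairs}, i.e., elements of
$(0,a]\times(0,b]$, and $z\preceq w$ means that neither coordinate of $z$
exceeds that of $w$.
\end{defi}

The reverse triangle inequality gives two descriptions of $\ell_H$.
\begin{itemize}
\item[(H1)] Let $\alpha$ be past and $\beta$ future directed. Then
$\alpha(s)\ll x\ll\beta(t)$ for $s,t>0$. So
$\ell_H(s,t)=\tau(\alpha(s),\beta(t))$ is positive and increasing in $s$ and
$t$.
\item[(H2)] Let both legs be future directed and $s\leq t$. Then
$\beta(t)\not\ll\alpha(s)$, since otherwise $s>t$. So
$\ell_H(s,t)=\tau(\alpha(s),\beta(t))$. This is non-increasing in $s\in[0,t]$
and equals $t$ at $s=0$.
\end{itemize}
Up to reversing time and exchanging the legs, one of these always applies. In
particular, \emph{the type and the parameters single out a summand of $\ell_H$
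that vanishes}. Moreover, the size bounds $\max\{s,t,\ell_H(s,t)\}<D_K$ pass
from $w$ to every $z\preceq w$.

\begin{lem}[Sliding lemma]\label{lem-slide}
Let $A,B$ be hinges of the same type, possibly in different spaces, and let $z$
be a parameter pair of both with $\ell_A(z)>\ell_B(z)$. Then there is
$z'\preceq z$ with
\[
\ell_A(z')>\ell_B(z')>0\,.
\]
\end{lem}
\begin{pr}
If $\ell_B(z)>0$, take $z'=z$. Otherwise we may assume that (H2) applies to
$z=(s,t)$, so $0<\ell_A(z)\leq t$. The continuous function $\ell_B(\cdot,t)$
equals $t$ at $0$ and vanishes at $s$. Hence it takes the value
$\frac12\ell_A(z)$ at some $r\in(0,s)$, and
$\ell_A(r,t)\geq\ell_A(z)>\ell_B(r,t)>0$.
\end{pr}

\subsection{Hinges in the model spaces}

A \emph{model hinge} $A$ is formed by two timelike sides of a comparison
triangle, starting at their common vertex. It is a hinge by (M2). Let $u,v$ be
the initial unit tangents of its legs. Its \emph{signed angle} $\varphi_A$ is
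determined by $\lara{u,v}=\sigma\cosh\varphi_A$ and $\sigma\varphi_A\geq0$. For
either value of $\sigma$, the map $\varphi\mapsto\sigma\cosh\varphi$ is an
increasing homeomorphism from the half-line $\{\sigma\varphi\geq0\}$ onto its
image.

\begin{lem}[Law of cosines]\label{lem-cos}
There is a continuous function $C\colon(0,D_K)^2\times[0,D_K)\to\R$, strictly
increasing in its last variable, such that
\[
\sigma\cosh\varphi_A=C\bigl(z,\ell_A(z)\bigr)
\]
whenever $A$ is a model hinge and its two points with parameters $z$ are
causally related.
\end{lem}
\begin{pr}
Let $z=(s,t)$ and $c=\ell_A(z)$, and denote the two points by $p,q$ and the
vertex by $y$. For $K=0$ we have $c^2=-\lara{su-tv,su-tv}=s^2+t^2+2st\lara{u,v}$.
For $K\neq0$, project to the quadric. There $p=(\cs s)y+(\sn s)u$ and
$q=(\cs t)y+(\sn t)v$, while $K\lara{p,q}=\cs c$ by (M2) and (M3). Hence
$\cs c=\cs s\,\cs t+K\sn s\,\sn t\,\lara{u,v}$. So we take
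\[
C(s,t,c):=\frac{c^2-s^2-t^2}{2st}\quad(K=0)\,,\qquad
C(s,t,c):=\frac{\cs c-\cs s\,\cs t}{K\sn s\,\sn t}\quad(K\neq0)\,.
\]
In both cases $\partial_cC=\sn c/(\sn s\,\sn t)$, which is positive for $c>0$.
\end{pr}

\begin{lem}[Hinge lemma]\label{lem-hinge}
Let $A,B$ be model hinges of the same type, and let $z$ be a parameter pair of
both with $\ell_A(z)>0$. Then
\[
\sgn\bigl(\ell_A(z)-\ell_B(z)\bigr)=\sgn(\varphi_A-\varphi_B)\,.
\]
\end{lem}
\begin{pr}
If $\ell_B(z)>0$, this is immediate from Lemma \ref{lem-cos}. If $\ell_B(z)=0$,
Lemma \ref{lem-slide} gives $z'$ with $\ell_A(z')>\ell_B(z')>0$, and
$\varphi_A>\varphi_B$ by the first case.
\end{pr}

\section{Monotonicity comparison}\label{sec-mon}

Let $H=(\alpha,\beta)$ be a hinge in $X$ with vertex $x$. Let $D_H$ be the
domain of the function $\theta$ in (iii$'$), and let
$T_H:=\{z\in D_H:\ell_H(z)>0\}$ be its timelike part. For $w=(s,t)\in D_H$, let
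$H_w$ be the model hinge at $\bar x$ in the comparison triangle of
$x,\alpha(s),\beta(t)$. It has the same type as $H$, and by construction
\begin{equation}\label{eq-Hw}
\varphi_{H_w}=\theta(w)\,,\qquad \ell_{H_w}(w)=\ell_H(w)\,.
\end{equation}
Lemma \ref{lem-cos} now gives $\sigma\cosh\theta(w)=C(w,\ell_H(w))$, so
$\theta$ is continuous on $D_H$.

Monotonicity of $\theta$ in each variable separately is the same as
monotonicity with respect to $\preceq$. Indeed, if $(s,t)\preceq(s',t')$ both
lie in $D_H$, then so does $(s,t')$ or $(s',t)$. This is clear for $\sigma=1$.
For $\sigma=-1$ we may assume $x\ll\alpha(s')\leq\beta(t')$, and then
$\alpha(s)\leq\beta(t')$.

\begin{pop}[Equivalence along one hinge]\label{pop-hinge}
For a hinge $H$ the following are equivalent.
\begin{itemize}
\item[(a)] $\ell_H(z)\leq\ell_{H_w}(z)$ for all $w\in T_H$ and all $z\preceq w$.
\item[(b)] $\theta(z)\leq\theta(w)$ for all $z\preceq w$ in $T_H$.
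\item[(c)] $\theta(z)\leq\theta(w)$ for all $z\preceq w$ in $D_H$.
\end{itemize}
The same holds with $\leq$ replaced by $\geq$ in all three statements.
\end{pop}
\begin{pr}
(a)$\Leftrightarrow$(b): For $z\preceq w$ in $T_H$, Lemma \ref{lem-hinge} with
$A=H_z$ and $B=H_w$ gives, by \eqref{eq-Hw},
\[
\sgn\bigl(\ell_H(z)-\ell_{H_w}(z)\bigr)=\sgn\bigl(\theta(z)-\theta(w)\bigr)\,.
\]
Thus (b) is exactly (a) restricted to $z\in T_H$. The restriction loses
nothing. If (a), in either version, fails at some $z$, apply Lemma
\ref{lem-slide} to $H$ and $H_w$ in the appropriate order. Then (a) also fails
at some $z'\preceq z$ where both sides are positive, and so $z'\in T_H$.

(b)$\Leftrightarrow$(c): Only (b)$\Rightarrow$(c) needs proof. Every
$(s,t)\in D_H$ is a limit of points of $T_H$ that are strictly smaller in both
coordinates. This is clear for $\sigma=1$. For $\sigma=-1$, say
$x\ll\alpha(s)\leq\beta(t)$, each $0<r<s$ has $\alpha(r)\ll\beta(t)$, hence
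$\alpha(r)\ll\beta(r')$ for all $r'<t$ close to $t$. Given $z\preceq w$ in
$D_H$, choose such sequences $z_n\to z$ and $w_m\to w$. For fixed $n$ we have
$z_n\preceq w_m$ for large $m$. Apply (b), and let first $m$ and then $n$ tend
to infinity.
\end{pr}

It remains to reconcile (ii) and (ii$'$), which is the only use of the standing
hypothesis on $X$. The argument is that of \cite[Lem.\ 3.7]{BKR:24}.

\begin{lem}[Realizers are timelike]\label{lem-reg}
Let $X$ be locally strictly timelike geodesically connected, and let $U$ be an
open set with property {\rm(i)}. Then {\rm(ii)} and {\rm(ii$'$)} are equivalent
for $U$.
\end{lem}
\begin{pr}
It suffices to show that a distance realizer $\gamma\colon[0,1]\to U$ with
$\gamma(0)\ll\gamma(1)$ is timelike. If it is not, the continuous, non-constant
function $r\mapsto\tau(\gamma(0),\gamma(r))$ is constant on some non-trivial
interval. A maximal such interval has an endpoint $r_0\in(0,1)$. By additivity,
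every short segment $\gamma|_{[r_0-\varepsilon,r_0+\varepsilon]}$ has timelike
related endpoints but is not timelike. This is impossible in a strictly
timelike geodesically connected neighborhood of $\gamma(r_0)$.
\end{pr}

\begin{thm}[Equivalence of triangle and monotonicity comparison]\label{thm-main}
Let $K\in\R$ and let $X$ be a locally strictly timelike geodesically connected
Lorentzian pre-length space. Timelike curvature of $X$ is bounded below (above)
by $K$ exactly when $X$ satisfies $K$-monotonicity comparison from below
(above). The two conditions have the same comparison neighborhoods.
\end{thm}
\begin{pr}
By Lemma \ref{lem-reg} we may fix an open set $U$ with (i), (ii) and (ii$'$).
Condition (iii$'$) says that all hinges in $U$ satisfy (c) of Proposition
\ref{pop-hinge}. So it suffices to check that (iii) says that they all satisfy
(a).

By additivity, two points on the same side of a triangle give equality in
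(iii). Any other pair $p,q$ has parameters $z\preceq w$ on the hinge $H$ formed
by two of the sides, where $w\in T_H$ is the pair of their lengths. (The sides
are timelike by (ii).) The comparison points are the points of $H_w$ with
parameters $z$. By (H1) and (H2) the same summand vanishes in $\ell_H(z)$ and
in $\ell_{H_w}(z)$. So the inequalities in (iii) for $(p,q)$ and $(q,p)$
together amount to the inequality in (a).

Conversely, every instance of (a) arises in this way. Given a hinge $H$ in $U$
and $w\in T_H$, cut off the legs at $w$ and join their endpoints by a distance
realizer in $U$.
\end{pr}

\section*{Conclusion}
\addcontentsline{toc}{section}{Conclusion}

The equivalence of triangle and monotonicity comparison holds one hinge at a
time. The only trigonometry it needs is that a model angle depends continuously
on the side lengths and strictly monotonically on the opposite causal side.
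Moreover, the proof of Proposition \ref{pop-hinge} only involves parts of a
hinge on which all time separations are less than $D_K$. It therefore applies
equally to the definitions in \cite{BNR:23,BKR:24}, where continuity of $\tau$
and existence of distance realizers are required only below $D_K$.

\end{document}
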